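# Sharp conditional density estimation under an arbitrary design

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efromovich (2007) found the exact asymptotic minimax risk for a conditional density with one predictor. He attained it adaptively when the design density is differentiable and bounded away from zero. We find the exact risk for any number of predictors, any positive anisotropic smoothness and any design distribution. The design enters only through the integral of its reciprocal density. We also determine when this risk can be attained without knowing the design. If the smoothness class forces continuity in the predictors, one estimator is sharp minimax for every design for which the integral is finite. Otherwise no estimator has any rate of convergence that is valid for all such designs, although ours remains sharp for all design densities bounded away from zero and infinity. The estimator also discards irrelevant predictors with no loss in the constant.

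## 1. Introduction

Suppose that $n$ independent pairs $(Y_l,X_l)$ are observed, and that the conditional density (c.d.) $f(y|x)$ of the response given the predictor is estimated under the mean integrated squared error (MISE). For a scalar predictor with density $p$, Efromovich [5] proved an analog of Pinsker's theorem [14]. Over anisotropic Sobolev and analytic classes, the minimax MISE is determined by the class and by the coefficient of difficulty $\int 1/p$. His main result, Theorem 7.1 of [5], states that a blockwise-shrinkage estimator attains this MISE simultaneously over all the classes.

That theorem requires at least one derivative of the c.d. in each variable. It also requires $p$ to be bounded away from zero and to have a bounded derivative. Further, if the response is independent of the predictor, the bound in [5] matches the univariate minimax constant only for the uniform design.

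Oracle inequalities for this setting are developed in [6], and [7] treats several predictors and dimension reduction at the level of rates. Later work gives rates under various losses and weaker assumptions; see [1, 2, 3, 12, 13]. In regression, it is known that zeros of $p$ need not affect the rate when $1/p$ is integrable [4]. We know of no earlier sharp adaptive result for c.d.s that dispenses with regularity of the design.

The formula for the risk makes sense whenever $\int1/p<\infty$, so one would like a theorem with no other assumption. We prove this theorem for all classes above the threshold of continuity in $x$, and we disprove it for all remaining classes. For one predictor the threshold is smoothness $1/2$, so every Sobolev and analytic class of [5] lies on the positive side.

Our estimator never estimates $p$. It uses weights from kernel ridge regression. Their interpretation as minimax balancing weights, and their comparison with inverse-probability weights, are known for single functionals [10, 11]. Sharp adaptation by combining Pinsker filters on held-out data follows [15]. Blockwise thresholding goes back to the work of Efromovich and Pinsker, as described in [5]. The lower bound uses the van Trees method [8] and the local approach of [5, 9].

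Section 2 describes the model. Section 3 gives the minimax risk, and Section 4 the impossibility result. The estimator is defined in Section 5 and studied in Sections 6 and 7. Section 8 treats the loss on the unit cube, Section 9 is a discussion, and Section 10 contains the proofs.

Throughout, $\mathbb N=\{0,1,\dots\}$, $\varphi_0=1$, $\varphi_j(x)=2^{1/2}\cos(\pi jx)$, and $\varphi_r=\prod_j\varphi_{r_j}(x_j)$ for $r\in\mathbb N^k$. The norm $\|\cdot\|$ and the inner product are those of $L_2(\mathbb R\times[0,1]^k)$. Positive constants $c,C$ and terms $o(1)$ may depend on the class and the design, but not on $f$. We always take $n$ sufficiently large.

## 2. The model

Let $\mu$ be an arbitrary probability measure on $[0,1]^k$. We consider two designs.

* *Random design:* the $X_l$ are independent with law $\mu$.
* *Fixed design:* $k=1$, and the $X_l$ are the quantiles of $\mu$ of orders $l/(n+1)$, listed in any order.

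Given the predictors, the $Y_l$ are independent with densities $f(\cdot|X_l)$.

For $S\subset\{1,\dots,k\}$, let $\mu_S$ be the marginal of $\mu$ on the coordinates $x_S$, and let $p_S$ be the density of its absolutely continuous part. Set
$$d_S=\int\frac{dx_S}{p_S(x_S)},\qquad d_\emptyset=1.$$
The subscript is dropped when $S$ contains all coordinates. By Jensen's inequality, $1\le d_S\le d\le\infty$.

Write $\omega=(u,r)$ and $\int d\omega=\sum_r(2\pi)^{-1}\int_{\mathbb R}du$. The coefficients of $f$ are
$$h(\omega)=\iint f(y|x)e^{iuy}\varphi_r(x)\,dy\,dx,$$
so that $\|f\|^2=\int|h|^2d\omega$.

A class is specified by a set $S$ of relevant predictors, a radius $Q>0$, and a weight $a_j$ for each $j\in\{0\}\cup S$. The index $0$ refers to the response. Each weight is either of Sobolev type, $a_j(t)=t^{2m_j}$, or of analytic type, $a_j(t)=e^{\gamma_jt}$, with real $m_j,\gamma_j>0$. Let $\mathrm{So}$ and $\mathrm{An}$ be the two sets of indices. For $r\in\mathbb N^S$ put
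$$a(\omega)=a_0(|u|)+\sum_{j\in S}a_j(\pi r_j).$$
The class $\mathcal F$ consists of the c.d.s that depend on $x$ only through $x_S$ and satisfy
$$\|f\|_a^2:=\int a|h|^2d\omega\le Q .$$

Two indices summarize the class:
$$\beta=\sum_{j\in\mathrm{So}}\frac1{2m_j},\qquad \sigma=\sum_{j\in\mathrm{So}\setminus\{0\}}\frac1{2m_j}.$$
If $\sigma<1$, the cosine series of $x\mapsto f(\cdot|x)$ converges uniformly in $L_2(\mathbb R)$, and we use this continuous version of $f$. For common smoothness $m$ in the relevant predictors, $\sigma<1$ means $m>\#S/2$. The classes of [5, Section 4] have $k=1$ and $\sigma\le1/2$.

We write $\mathcal R_n(\check f)=\sup_{f\in\mathcal F}E\|\check f-f\|^2$.

## 3. Sharp minimax risk

Define
$$R_n(\mathcal F,d)=\Big[\frac{Q(1+\beta)}{\beta}\Big]^{\frac{\beta}{1+\beta}}\Big[\frac{c_{\mathcal F}\,d\,(\ln n)^{\#\mathrm{An}}}{(1+2\beta)(1+\beta)^{\#\mathrm{An}}\,n}\Big]^{\frac1{1+\beta}},\tag{3.1}$$
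where the first factor is $1$ if $\beta=0$, and
$$c_{\mathcal F}=\frac{\prod_{j\in\mathrm{So}}\Gamma(1+1/(2m_j))}{\pi^{\#S+1}\,\Gamma(1+\beta)\prod_{j\in\mathrm{An}}\gamma_j}.$$
For $k=1$ this is the expression of [5], up to the scaling of the analytic parameter in $x$.

**Theorem 3.1.** *For every class $\mathcal F$, every $\mu$ and both designs,*
$$\liminf_{n\to\infty}\ \inf_{\check f}\frac{\mathcal R_n(\check f)}{R_n(\mathcal F,1)}\ \ge\ d_S^{1/(1+\beta)},$$
*where $\check f$ may depend on $\mathcal F$ and $\mu$. For the random design, the limit exists and equals the right-hand side. The same is true for the fixed design if $\sigma<1$.*

Thus the usual rate is attainable exactly when $d_S<\infty$, and a singular part of $\mu$ does not help.

We shall need the bandwidths behind (3.1). For $\kappa>1$ put
$$T_j=a_j^{-1}(\kappa),\qquad N_n=\prod_{j\in\{0\}\cup S}\frac{T_j}{\pi},\qquad \Psi(t)=\sum_{j\in\mathrm{So}}t_j^{2m_j},$$
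where $t$ ranges over the unit cube indexed by $\{0\}\cup S$. If $\beta=0$, let $\kappa=n$. Otherwise let $\kappa$ solve
$$d\,\kappa N_n\int(\Psi^{1/2}-\Psi)_+dt=nQ .\tag{3.2}$$
By Dirichlet's integral, the set $\{\Psi\le z\}$ has volume $z^\beta\prod_{\mathrm{So}}\Gamma(1+1/(2m_j))/\Gamma(1+\beta)$ for $0<z\le1$. Substitution gives
$$R_n(\mathcal F,d)\sim\frac{dN_n}n\int(1-\Psi^{1/2})_+dt\sim\frac Q\kappa+\frac{dN_n}n\int(1-\Psi^{1/2})_+^2dt.\tag{3.3}$$

## 4. A limit to adaptation to the design

By Theorem 3.1, every known design density $p\ge1/2$ permits a MISE of at most $(1+o(1))R_n(\mathcal F,2)$. For rough classes, this fails completely when $p$ is unknown.

**Theorem 4.1.** *Let $\sigma\ge1$. For every sequence of estimators $\check f_n$ not depending on the design distribution, and every positive sequence $\delta_n\to0$, there is a random design with density $p\ge1/2$ for which*
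$$\limsup_{n\to\infty}\delta_n^{-1}\mathcal R_n(\check f_n)=\infty .$$

The density $p$ in this theorem does not change with $n$.

## 5. The estimator

*Weights.* Set $\epsilon=1/\ln\ln n$ and
$$\tau_r=\prod_{j=1}^k(1+r_j)^{-1}\ln^{-6}(e+r_j).$$
Let $\mathcal H$ be the space of functions $g=\sum g_r\varphi_r$ with $\|g\|_{\mathcal H}^2=\sum g_r^2/\tau_r<\infty$. Since $\sum\tau_r<\infty$, we have $\sup|g|\le C\|g\|_{\mathcal H}$. Let $\mathcal H_S$ be the subspace of functions of $x_S$.

For a subsample $I$, consider the quadratic form
$$\mathcal E(g)=\sum_{l\in I}g(X_l)^2+\epsilon^{-1}\|g\|_{\mathcal H}^2 .$$
For $r\in\mathbb N^S$, let $w_r\in\mathcal H_S$ be the Riesz representer defined by $\mathcal E(w_r,g)=\int g\varphi_r$ for all $g\in\mathcal H_S$. Put
$$w_{lr}=w_r(X_l),\qquad v_r=\mathcal E(w_r),\qquad \hat h^{I,S}(u,r)=\sum_{l\in I}w_{lr}e^{iuY_l}.$$
In other words, $\hat h^{I,S}(u,r)$ is the $r$th cosine coefficient of the ridge regression of $e^{iuY}$ on $X_S$.

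Assign each index independently to $I_1$, $I_2$ or $I_3$, with probabilities $(1-\epsilon)/2$, $(1-\epsilon)/2$ and $\epsilon$. Let $I_0=I_1\cup I_2$.

*Candidates.* Let $L=\lceil\ln n\rceil$. A candidate $\alpha$ consists of a set $S$ and, for each $j\in\{0\}\cup S$, numbers
$$\tilde m_j\in\{i/L:1\le i\le L^2\},\qquad \tilde T_j\in\{(1+1/L)^i:i\in\mathbb N\}\cap[1,n].$$
There are $M\le(\ln n)^C$ candidates. The estimator $\hat f_\alpha$ has coefficients $\ell_\alpha\hat h^{I_0,S}$ for $r\in\mathbb N^S$, and zero otherwise, where
$$\ell_\alpha(u,r)=\Big(1-\Big[(|u|/\tilde T_0)^{2\tilde m_0}+\sum_{j\in S}(\pi r_j/\tilde T_j)^{2\tilde m_j}\Big]^{1/2}\Big)_+ .$$

*Screening.* A block is a set $B=U\times\Lambda$ of the following form. The band $U$ is $\{|u|\le\ln n\}$ or $\{2^{i-1}\ln n<|u|\le2^i\ln n\}$, $i\ge1$. The set $\Lambda$ is a product of $k$ sets, each equal to $\{0\}$ or $\{2^{i-1},\dots,2^i-1\}$, $i\ge1$. We use the $O(\ln^{k+1}n)$ blocks that meet $\{|u|\le n,\ \max r_j\le n\}$.

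Let $J_B$ be the length of $U$, let $|B|=J_B\#\Lambda$, and let $P_B$ be the projection onto functions with coefficients supported in $B$. Using the weights for a subsample $I$ and all $k$ predictors, let $\hat f_B^I$ have coefficients $\hat h^I1_B$. Put
$$\bar v_B=\sum_{r\in\Lambda}v_r,\qquad K_B^2=2J_B\max_{l\in I}\sum_{r\in\Lambda}w_{lr}^2,\qquad t_B=(k+4)\ln|B| .$$
For $z=\sum_{r\in\Lambda}z_r(y)\varphi_r(x)$ in the range of $P_B$, write $z^l=\sum_rw_{lr}z_r$. Then
$$\langle\hat f_B^I,z\rangle=\sum_{l\in I}z^l(Y_l).$$

Take $z=\hat f_B^{I_1}/\|\hat f_B^{I_1}\|$, with $0/0=0$. The block $B$ is *kept* if, with the weights for $I_2$,
$$\sum_{l\in I_2}z^l(Y_l)>3\Big[t_B\sum_{l\in I_2}z^l(Y_l)^2\Big]^{1/2}+4t_BK_B+\frac{\bar v_B^{1/2}}{\epsilon}+\Big(\frac{\epsilon|B|}n\Big)^{1/2}.\tag{5.1}$$

*Selection.* Let $\tilde f_\alpha=\sum_{B\text{ kept}}P_B\hat f_\alpha$. The final estimator $\tilde f$ is the $\tilde f_\alpha$ closest in $L_2$ to $\sum_{B\text{ kept}}\hat f_B^{I_3}$.

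The estimator uses nothing but the data and the random split. Averaging over the split removes the randomization and does not increase the MISE.

## 6. Oracle inequality

**Assumption 1.** One of the following holds.

(A) $\sigma<1$ and $d<\infty$. The design may be random or fixed.

(B) $\sigma\ge1$, the design is random, and $\mu$ has a density bounded away from zero and infinity.

Neither case requires continuity of $p$. Case (A) permits zeros, poles and singular components.

From now on, $R_n=R_n(\mathcal F,d_S)$, and $\kappa,T_j,N_n$ are computed with $d_S$. The oracle $\alpha^*$ is the candidate with the true set $S$ and the following parameters. Each $\tilde T_j$ is the smallest grid value not below $T_j$. For $j\in\mathrm{So}$, $\tilde m_j$ is the smallest grid value not below $m_j$. For $j\in\mathrm{An}$, $\tilde m_j=L$.

**Theorem 6.1.** *Under Assumption 1,*
$$\mathcal R_n(\hat f_{\alpha^*})\le(1+o(1))R_n,\tag{6.1}$$
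*and, uniformly over $f\in\mathcal F$,*
$$E\|\tilde f-f\|^2\le(1+5\epsilon)E\|\hat f_{\alpha^*}-f\|^2+o(R_n).\tag{6.2}$$

## 7. Minimax properties of the estimator

Theorems 3.1 and 6.1 give the main result.

**Theorem 7.1.** *For every class and design satisfying Assumption 1, the estimator $\tilde f$ is sharp minimax:*
$$\mathcal R_n(\tilde f)\sim\inf_{\check f}\mathcal R_n(\check f)\sim R_n(\mathcal F,d_S).$$
*The infimum is over estimators that know the relevant predictors, the smoothness, the radius and the design.*

Together with Theorem 4.1, this identifies the exact range of adaptation to an arbitrary design.

**Corollary 7.1.** *For any class $\mathcal F$, the following are equivalent.*

1. *$\sigma<1$.*
2. *Some estimator not depending on $\mu$ is sharp minimax for every random design with $d<\infty$.*
3. *For some $\delta_n\to0$, some estimator not depending on $\mu$ has $\mathcal R_n=O(\delta_n)$ for every random design with density $p\ge1/2$.*

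Taking $S=\emptyset$ gives the following.

**Corollary 7.2.** *Suppose that the response is independent of the predictors and $d<\infty$. Then $\tilde f$ attains the univariate minimax risk $R_n(\mathcal F,1)$ over every Sobolev and analytic class.*

The corresponding bound in [5, Theorem 7.2] is $R_n(\mathcal F,d)$, which is larger for every nonuniform design.

## 8. The loss on the unit cube

The second setting of [5] is local. Let $f_0$ be a known c.d. that is continuous and positive on $[0,1]^{k+1}$, and let $S=\{1,\dots,k\}$. Let $\rho_n\to0$ slowly, so that $\rho_n^2/(R_n(\mathcal F,1)\ln n)\to\infty$.

The local class consists of the c.d.s for which the restriction $g$ of $f-f_0$ to the cube satisfies
$$\sup|g|\le\rho_n,\qquad \sum_{j,r}a(\pi j,r)\Big(\iint g\,\varphi_j(y)\varphi_r(x)\,dy\,dx\Big)^2\le Q.$$
The continuous version is again used if $\sigma<1$. The loss is integrated over the cube. Put $s(x)=\int_0^1f_0(y|x)\,dy$.

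Modify the estimator as follows.

* Replace the integral $(2\pi)^{-1}\int du$ by the sum over $u=\pi j$, $j\in\mathbb N$.
* Replace $e^{iuY_l}$ by $\varphi_j(Y_l)1_{[0,1]}(Y_l)-\int_0^1\varphi_jf_0(y|X_l)\,dy$, and center $z^l(Y_l)$ in the same way.
* Divide $g(X_l)^2$ in $\mathcal E$ by $s(X_l)$, and set $w_{lr}=w_r(X_l)/s(X_l)$.
* Add $f_0$ to the result.

**Theorem 8.1.** *In this setting, Theorems 3.1, 6.1 and 7.1 hold with $d_S$ replaced by $\int s(x)/p(x)\,dx$.*

## 9. Discussion

**9.1. The role of the design.** Smoothness of $p$ affects neither the risk nor the possibility of attaining it adaptively. What matters is whether the class allows $f$ to be changed at a point at no cost in norm. When it does, narrow spikes of an unknown design can act as contamination.

**9.2. Optimal design.** We have $d\ge1$, with equality only for the uniform distribution. When all predictors are relevant and the loss is taken over the whole line, the uniform design is therefore the unique optimum among all probability measures.

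**9.3. What is not proved.** The asymptotics are for each fixed $\mu$. For $\sigma\ge1$, Theorem 4.1 shows that some condition beyond $d<\infty$ is needed, but we do not claim that (B) is the weakest one. We have not pursued the parametric rate for bounded-spectrum densities obtained in [5].

## 10. Proofs

We begin with some bounds for $f\in\mathcal F$. Since $\sum_r|h(u,r)|^2\le1$ and $a\ge1$ for $|u|\ge1$, we have $\int(1+a)|h|^2d\omega\le C$. Also, for every $\delta>0$,
$$\tau_r^{-1}\le C_\delta(1+a)^{\sigma+\delta},\qquad r\in\mathbb N^S.\tag{10.1}$$
Consequently, if $\sigma<1$,
$$\int\|f(y|\cdot)\|_{\mathcal H}^2\,dy\le C,\qquad \sup_x\int f^2(y|x)\,dy\le C.\tag{10.2}$$
If in addition $0\in\mathrm{An}$, the left side of (10.1) may be multiplied by $(1+|u|)^2$. Fourier inversion then gives $f\le C$.

Write $t(\omega)=(|u|/T_0,(\pi r_j/T_j)_{j\in S})$. The oracle filter $\ell=\ell_{\alpha^*}$ satisfies
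$$(1-\ell)^2\le a/\kappa,\qquad \int\ell^2\Big(\int\frac{\varphi_r^2}{p_S}\Big)d\omega\sim d_SN_n\int(1-\Psi^{1/2})_+^2dt.\tag{10.3}$$
The first claim is trivial if some $t_j>1$. Otherwise it follows coordinate by coordinate, using $t^{2L}\le e^{-2L(1-t)}\le\kappa^{t-1}$ for analytic coordinates. The second follows from Riemann sums. Indeed, $\int\varphi_r^2/p_S\le2^kd_S$, and this integral tends to $d_S$ as $\min_{j\in S}r_j\to\infty$ by the Riemann–Lebesgue lemma.

### Proof of Theorem 3.1

Fix a finite $d'<d_S$ and a small $\eta>0$. For the lower bound, compute $\kappa,T_j,N_n$ with $d'$.

*Step 1: an envelope adapted to the design.* Let $\mu^+$ be $\mu_S$ plus $2^k$ times its restriction to the boundary of $[0,1]^S$. Let $\psi_H^2=\min(H,1/p_S)$, set to zero on a Lebesgue null set carrying the singular part of $\mu^+$. Then
$$\int\psi_H^4\,d\mu^+\le\int\psi_H^2\,dx\ \uparrow\ d_S\qquad(H\to\infty).$$
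Cosine polynomials are dense in $L_4(\mu^++dx)$. Hence there is a cosine polynomial $\psi(x_S)$ with
$$\int\psi^2dx=1,\qquad\int\psi^4d\mu^+\le1/d'.\tag{10.4}$$

*Step 2: a parametric family.* Let $f_*$ be the convolution of the uniform density on $[0,D]$ with the Fejér density $(1-\cos y)/(\pi y^2)$. Its Fourier transform vanishes outside $[-1,1]$ and at the nonzero multiples of $2\pi/D$. We have $\|f_*\|^2=\vartheta/D$, where $\vartheta\le1$ and $\vartheta\to1$ as $D\to\infty$. Fix $D$ so large that $\vartheta\ge1-\eta$ and $\|f_*\|_a^2\le\eta Q/4$.

Choose a continuous function $F$, compactly supported in the open unit cube, with
$$0\le F\le(1-\eta)(1-\Psi^{1/2})_+,\qquad \int F\ge(1-2\eta)\int(1-\Psi^{1/2})_+.$$
In this proof, $\omega$ indexes products $e_\omega(y)\varphi_r(x)$, where $e_\omega$ is $2^{1/2}\cos uy$ or $2^{1/2}\sin uy$ and $u\in(2\pi/D)\mathbb N$. Put $c_\omega=F(t(\omega))$. For the indices with $c_\omega>0$, define
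$$G_\omega=f_*e_\omega\psi\varphi_r,\qquad g_\zeta=\sum_\omega\zeta_\omega G_\omega,\qquad f_\zeta=f_*+g_\zeta .$$
All frequencies involved tend to infinity. The distinct functions $e_\omega$ are therefore centered and orthonormal under $f_*\,dy$, and
$$\|G_\omega\|^2=\vartheta/D,\qquad\|g_\zeta\|^2\le C|\zeta|^2,\qquad\sum c_\omega\sim DN_n\int F.$$

*Step 3: the prior.* Let $\zeta_\omega=s_\omega Z_\omega$, with independent standard normal $Z_\omega$ and
$$s_\omega^2=\frac{d'}n\frac{c_\omega}{1-c_\omega}.$$
The spectrum of $G_\omega$ lies within a bounded distance of $(\pm u,r)$. On it, $a/\kappa\le(1+o(1))\Psi(t(\omega))+O(\kappa^{-c})$. Also $\Psi F/(1-F)\le(1-\eta)(\Psi^{1/2}-\Psi)_+$. By the choice of $\kappa$,
$$E\|g_\zeta\|_a^2\le(1-\eta)Q+o(1).$$
The standard maximal inequality for Gaussian trigonometric polynomials gives
$$E\sup|g_\zeta/f_*|\le C(N_n\ln n/n)^{1/2}\to0 .$$

As functions of $Z$, both $\|g_\zeta\|_a$ and $\sup|g_\zeta/f_*|$ have Lipschitz constants $o(1)$. For the first, the squared constant is at most $C/n$ times the maximum of $a$ on the spectrum, and that maximum is $o(n)$. For the second, it is at most $CN_n/n$.

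By the Gaussian Poincaré inequality, there is consequently a cutoff $\Xi(Z)\in[0,1]$ with Lipschitz constant $o(1)$ and $E\Xi^2\to1$, which vanishes unless
$$\|g_\zeta\|_a^2\le(1-\eta/4)Q\quad\text{and}\quad\sup|g_\zeta/f_*|\le\eta.$$
Under these two conditions $f_\zeta\in\mathcal F$, because $f_*$ and $g_\zeta$ have disjoint spectra. Take as prior the Gaussian density multiplied by $\Xi^2/E\Xi^2$.

*Step 4: the van Trees argument.* Let $\mathcal S_\omega$ be the derivative in $\zeta_\omega$ of the logarithm of the joint density of the data and $\zeta$. Put $W=\sum c_\omega\mathcal S_\omega G_\omega$. Integration by parts gives
$$E\langle\check f-f_\zeta,W\rangle=\frac\vartheta D\sum c_\omega.\tag{10.5}$$
The scores of the data and of the prior are uncorrelated. The prior contributes to $E\|W\|^2$ at most
$$(1+o(1))\frac\vartheta D\frac n{d'}\sum c_\omega(1-c_\omega).\tag{10.6}$$
Here the term coming from $\nabla\Xi$ has second moment $o(n)$, since $c_\omega^2/s_\omega^2\le Cn$.

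Let $\mu_n$ be the expected empirical distribution of $X_S$. For both designs, $\mu_n\to\mu_S$ weakly. The Fisher information matrix of the data is at most $n/(1-\eta)$ times the matrix with entries
$$1(e_\omega=e_{\omega'})\int\psi^2\varphi_r\varphi_{r'}\,d\mu_n.$$
The matrix $(c_\omega c_{\omega'}\langle G_\omega,G_{\omega'}\rangle)$ is nonnegative definite. So the data contribute to $E\|W\|^2$ at most
$$\frac n{1-\eta}\frac\vartheta D\sum_{e_\omega=e_{\omega'}}c_\omega c_{\omega'}\int\psi^2\varphi_r\varphi_{r'}\,dx\int\psi^2\varphi_r\varphi_{r'}\,d\mu_n .$$

Only terms with bounded $|r-r'|$ are nonzero. By uniform continuity of $F$, replacing $c_{\omega'}$ by $c_\omega$ changes the sum by $o(N_n)$. Summing over $r'$ then gives
$$\int\psi^4\sum_\omega c_\omega^2\varphi_r^2\,d\mu_n.$$
The ratio $\sum c_\omega^2\varphi_r^2(x)/\sum c_\omega^2$ is at most $2^k$. It tends to $1$ uniformly on compact subsets of the open cube: expand $\varphi_r^2=\prod_{j\in S}(1+\cos2\pi r_jx_j)$ and sum by parts. By weak convergence and (10.4), the last integral is at most $(1+o(1))\sum c_\omega^2/d'$.

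Adding (10.6), we obtain
$$E\|W\|^2\le\frac{1+o(1)}{1-\eta}\,\frac\vartheta D\frac n{d'}\sum c_\omega .$$
The Cauchy–Schwarz inequality in (10.5) yields
$$\mathcal R_n(\check f)\ge(1-\eta-o(1))\,\vartheta\,\frac{d'N_n}n\int F .$$
Now use (3.3), and let $\eta\to0$ and $d'\uparrow d_S$.

*Upper bound.* Let $d_S<\infty$, and let the design be random. Estimate $h(u,r)$ by
$$n^{-1}\sum_le^{iuY_l}\varphi_r(X_l)/p_S(X_{l,S}),$$
omitting observations in a null set carrying the singular part of $\mu_S$. This estimate is unbiased, with variance at most $n^{-1}\int\varphi_r^2/p_S$. Multiply it by $\ell$ and apply (10.3) and (3.3).

For the fixed design, use (6.1) if $S=\{1\}$. If $S=\emptyset$, the design is irrelevant. ∎

### Proof of Theorem 4.1

*Bumps of small norm.* Let $S_1=\mathrm{So}\setminus\{0\}$. Take a smooth even function $\phi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ near $0$. Put $\phi_t(x)=\prod_{j\in S_1}\phi(t^{1/(2m_j)}x_j)$ for $t\ge1$. By scaling, its Fourier transform satisfies
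$$\sum_{r\in\mathbb N^{S_1}}\Big[1+\sum_j(\pi r_j)^{2m_j}\Big]|\hat\phi_t(\pi r)|^2\le Ct^{1-\sigma}\le C.$$
Each $\hat\phi_t(\pi r)$ tends to zero as $t\to\infty$. So $\phi_t\to0$ weakly in this Hilbert norm.

By Mazur's lemma, there are convex combinations $\bar\phi$ of the $\phi_t$ with arbitrarily small support and arbitrarily small norm. They take values in $[0,1]$ and equal $1$ near $0$. A translate $\bar\phi(\cdot-z)$ supported in the cube has cosine coefficients $\varphi_r(z)\hat{\bar\phi}(\pi r)$, so its norm is small too.

Let $f_1=f_*$ and $f_2=f_*(\cdot-1)$, with $f_*$ as in the preceding proof and $\|f_*\|_a^2\le Q/4$. Put $\Delta=\|f_2-f_1\|>0$. If $\Phi$ is a sum of disjointly supported translates of $\bar\phi$ with sufficiently small total norm, then $f_1+\Phi(f_2-f_1)\in\mathcal F$.

*One stage.* Fix $n$, a number $\varepsilon\in(0,1)$ and a design density $p'\ge1/2$. We claim that there are a density $p''\ge(1-\varepsilon)p'$ and $f\in\mathcal F$ such that, under $(p'',f)$,
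$$P\big(\|\check f_n-f\|\ge\varepsilon\Delta/4\big)\ge3/8.\tag{10.7}$$

Let $P'$ be the law of the sample under the design $p'$ and the c.d. $f'=(1-\varepsilon)f_1+\varepsilon f_2$. Partition the cube into small cells, and draw $N$ cells independently according to their $p'$-probabilities. Let $\tilde p$ be $(1-\varepsilon)p'$ plus $\varepsilon$ times the average of the $N$ conditional densities of $p'$ on these cells. Let $\Phi$ be the sum of translates of $\bar\phi$ to the centers of the cells, and let $f''=f_1+\Phi(f_2-f_1)$.

Choose the parameters in the following order.

1. Take $N$ so large that, with high probability, no two observations come from the same one of the $N$ components.
2. Take the support of $\bar\phi$ so small that two events have high probability. The translates are disjoint and lie inside the cube. No observation from the component $p'$ falls in their supports. This is possible by absolute continuity.
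3. Take the norm of $\bar\phi$ so small that, for disjoint interior translates, $f''\in\mathcal F$ and $\|f''-f_1\|\le\varepsilon\Delta/4$.
4. Take the cells so small that each translate equals $1$ on its cell.

A draw from $p'$ conditioned on a freshly drawn cell has density $p'$. So the sample from $(\tilde p,f'')$, averaged over the cells, can be coupled with a sample from $P'$. We can arrange that, with probability at least $3/4$, the two samples coincide and the translates are disjoint and interior. In that case $\|f''-f'\|\ge3\varepsilon\Delta/4$.

Consider the event $\|\check f_n-f'\|\ge\varepsilon\Delta/4$. Either it has $P'$-probability at least $3/8$, or its complement has probability at least $3/8$ under some admissible $(\tilde p,f'')$. In both cases (10.7) holds.

*Iteration.* Start with $p_0=1$ and $n_0=1$. Put $\varepsilon_i=2^{-i-3}/n_{i-1}$, and choose $n_i>n_{i-1}$ with $\delta_{n_i}\le\varepsilon_i^2/i$. Obtain $p_i$ from $p_{i-1}$ by (10.7) with $n=n_i$ and $\varepsilon=\varepsilon_i$.

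The densities $p_i$ converge in $L_1$ to a density $p\ge\prod(1-\varepsilon_i)\ge1/2$. Samples of size $n_i$ under $p$ and under $p_i$ are within total variation distance $n_i\sum_{j>i}\varepsilon_j\le1/8$. Under $p$, therefore,
$$\mathcal R_{n_i}(\check f_{n_i})\ge\varepsilon_i^2\Delta^2/64\ge i\,\delta_{n_i}\Delta^2/64 .\qquad∎$$

### Properties of the weights

Let $\mathcal D$ denote the predictors together with the split. Let $q\ge\epsilon$ be the probability that an index belongs to the subsample $I$. For bounded $\phi(x_S)$, put
$$v[\phi]=\sup_{g\in\mathcal H_S}\frac{(\int g\phi)^2}{\mathcal E(g)},$$
so that $v_r=v[\varphi_r]\le\tau_r$.

If $\phi=\sum c_r\varphi_r$ is a finite sum, the definition of $w_r$ and the Cauchy–Schwarz inequality give, for $g\in\mathcal H_S$,
$$\sum_l\Big(\sum_rc_rw_{lr}\Big)^2\le v[\phi],\qquad \Big(\sum_{l,r}c_rw_{lr}g(X_l)-\int g\phi\Big)^2\le\frac{v[\phi]}\epsilon\|g\|_{\mathcal H}^2.\tag{10.8}$$
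Conversely, suppose that some numbers $w_l^*$ satisfy $|\sum_{l\in I}w_l^*g(X_l)-\int g\phi|\le A\|g\|_{\mathcal H}$ for all $g\in\mathcal H_S$. Then, again by Cauchy–Schwarz,
$$v[\phi]\le\sum_l(w_l^*)^2+\epsilon A^2.\tag{10.9}$$

**Lemma 10.1.** *Let $d<\infty$. For both designs,*
$$Ev[\phi]\le(1+C\epsilon)\frac{2-q}{qn}\int\frac{\phi^2}{p_S}.\tag{10.10}$$
*Further, let $H\ge1$ and $G=\{p\ge1/H\}$. With probability $1-O(n^{-10})$,*
$$\int_Gg^2\le C\,\frac{H\ln^2n}{qn}\,\mathcal E(g)\quad\text{for all }g\in\mathcal H.\tag{10.11}$$
*The constants do not depend on $H$.*

*Proof. Random design.* Take $w_l^*=\phi(X_l)/(qn\,p_S(X_{l,S}))$, set to zero on a null set carrying the singular part. Then $E\sum_{l\in I}(w_l^*)^2=(qn)^{-1}\int\phi^2/p_S$. In (10.9) we may take
$$A^2=\sum_{r\in\mathbb N^S}\tau_r\Big(\sum_{l\in I}w_l^*\varphi_r(X_l)-\int\phi\varphi_r\Big)^2.$$
Each expression in parentheses is centered, so $EA^2\le C(qn)^{-1}\int\phi^2/p_S$. This proves (10.10). The argument also covers the fixed design with $S=\emptyset$.

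For (10.11) we use the matrix Bernstein inequality with intrinsic dimension [16, Theorem 7.7.1]. It states the following. If $A_l$ are independent centered symmetric matrices, $\lambda_{\max}(A_l)\le b$ and $\sum EA_l^2\preceq V$, then for $t\ge\|V\|^{1/2}+b/3$,
$$P\Big(\lambda_{\max}\Big(\sum A_l\Big)\ge t\Big)\le4\frac{\operatorname{tr}V}{\|V\|}\exp\Big(-\frac{t^2/2}{\|V\|+bt/3}\Big).$$

Remove the singular null set from $G$, and work with cosine polynomials of a fixed degree. Put $\theta=H\ln^2n/(qn)$. Let $\mathsf D$ be the matrix of the form $\int_Gg^2+\theta\|g\|_{\mathcal H}^2$, and set
$$\xi_l=\Big[\frac{1(l\in I,\,X_l\in G)}{qn\,p(X_l)}\Big]^{1/2}\mathsf D^{-1/2}(\varphi_r(X_l))_r .$$
Then $|\xi_l|^2\le b:=C/\ln^2n$. The matrix $\Sigma=\sum E\xi_l\xi_l^\top$ has norm at most $1$ and trace at most $nb$.

Apply the inequality with $A_l=E\xi_l\xi_l^\top-\xi_l\xi_l^\top$, $t=1/2$ and $V=b(\Sigma+\Pi)$, where $\Pi$ is any rank-one projection. Outside an event of probability $Cne^{-c\ln^2n}$,
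$$\int_Gg^2-\frac H{qn}\sum_{l\in I}g(X_l)^2\le\frac12\Big(\int_Gg^2+\theta\|g\|_{\mathcal H}^2\Big).$$
The probability bound does not depend on the degree. Letting the degree increase gives (10.11).

*Fixed design.* For any nonoverlapping intervals $J$,
$$\sum_J(\operatorname{osc}_Jg)^2\le C\|g\|_{\mathcal H}^2.\tag{10.12}$$
To see this, note that a cosine polynomial of degree $N$ satisfies $(\operatorname{osc}_Jg)^2\le8\|g\|_{L_2(J)}\|g'\|_{L_2(J)}$. For such a polynomial the sum is at most $8\pi N\int g^2$. For general $g$, add the square roots of these bounds over the dyadic pieces of its cosine series and use Cauchy–Schwarz.

The points $X_l$, $l\in I$, cut $[0,1]$ into intervals $J$. For each $J$ but the last, give its right endpoint the weight $\int_J\phi$. By (10.12) and $\sup|g|\le C\|g\|_{\mathcal H}$, we may take $A^2=C\sum_J(\int_J|\phi|)^2$ in (10.9).

Let $m(x)$ be the number of the original $n+1$ spacings in the interval $J$ containing $x$. Since $\int_Jp\le m/n$, Cauchy–Schwarz gives, for all $\phi$ at once,
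$$v[\phi]\le(1+C\epsilon)\,n^{-1}\int m\,\phi^2/p .$$
Now $Em(x)\le1+2(1-q)/q$, which gives (10.10). Also $\max m\le q^{-1}\ln^2n$ with probability $1-O(n^{-10})$. Taking $\phi=g1_G$ gives (10.11). ∎

For a block $B=U\times\Lambda$, and the weights based on all predictors, define
$$\nu_B=\sup_{g\in\mathcal H}\frac{\sum_{r\in\Lambda}(\int g\varphi_r)^2}{\mathcal E(g)},\qquad V_B=\sup_z\sum_{l\in I}E[z^l(Y_l)^2|\mathcal D],\qquad b_B=\|E(\hat f_B^I|\mathcal D)-P_Bf\|.$$
Here $z$ ranges over unit vectors in the range of $P_B$. Note that $\nu_B\le\min(1,\bar v_B)$, and
$$E(\|\hat f_B^I-P_Bf\|^2|\mathcal D)\le J_B\bar v_B+b_B^2.\tag{10.13}$$

**Lemma 10.2.** *Under Assumption 1, the following hold.*

(i) *$E\bar v_B\le C\#\Lambda/(qn)$ and $EK_B^2\le C|B|/(qn\ln^5n)$. For $H\ge1$,*
$$E\nu_B\le\frac C{qn}\Big(H\ln^2n+\#\Lambda\int_{p<1/H}\frac1p\Big).$$

(ii) *For unit $z$ we have $|z^l|\le K_B$, and $V_B\le J_B\nu_B$. In case (A), $V_B\le CJ_B^{1/2}\nu_B$ and $b_B^2\le C\bar v_B/\epsilon$. If also $0\in\mathrm{An}$, then $V_B\le C\nu_B$.*

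(iii) *In case (B), $\max_B\nu_B\le n^{-1}\ln^3n$ with probability $1-O(n^{-10})$, and $E\sum_Bb_B^2\le n^{-c}R_n$.*

*The bounds on $\bar v_B$ and $b_B$ also hold for the weights based on the true set $S$, with $r$ restricted to $\mathbb N^S$.*

*Proof.* (i) The first bound is (10.10). For the third, split $\varphi_r=\varphi_r1_G+\varphi_r1_{G^c}$. Apply Bessel's inequality and (10.11) to the first part, and (10.10) to the second.

For the second bound, take $H=n^{1/2}$. The set $G^c$ has volume at most $d/H$. So on the event (10.11), $\int g^2\le n^{-1/3}\mathcal E(g)$ for all $g\in\mathcal H$. Splitting the cosine series at $\max r_j=n^{1/(4k)}$ gives
$$\sup g^2\le C(n^{1/4}n^{-1/3}+\ln^{-5}n)\,\mathcal E(g).$$
Hence $w_{lr}^2\le Cv_r/\ln^5n$ on this event. Off the event, use $K_B^2\le Cn$.

(ii) By (10.8), $\sum_l\int(z^l)^2dy\le\nu_B$. Also $\int(z^l)^2dy\le\sum_rw_{lr}^2$. Since $z^l$ has spectrum in $U$, we have $\sup(z^l)^2\le J_B\int(z^l)^2dy$. These facts give the first two claims. In case (A), use (10.2) and
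$$\int(z^l)^2f\,dy\le\sup|z^l|\Big(\int(z^l)^2dy\int f^2dy\Big)^{1/2},$$
or use $f\le C$ when $0\in\mathrm{An}$. For $b_B$, apply (10.8) to $g=f(y|\cdot)$, integrate over $y$ and use (10.2).

(iii) For a constant $H$, the set $G$ is the whole cube up to a null set. On the event (10.11) we therefore have $v[\phi]\le\theta\int\phi^2$ for all $\phi$, with $\theta=n^{-1}\ln^3n$. This gives the first claim.

Write $g=f(y|\cdot)=g_1+g_2$, where $g_1$ contains the terms with $\tau_r\ge1/n$. By (10.8) and duality,
$$\sum_r\Big(\sum_lw_{lr}g(X_l)-\int g\varphi_r\Big)^2\le\frac{3\theta}\epsilon\|g_1\|_{\mathcal H}^2+3\theta\sum_lg_2(X_l)^2+3\int g_2^2 .$$
Integrate over $y$ and take expectations, using $p\le C$. The result is at most
$$C\ln^4n\int\min\{1,(n\tau_r)^{-1}\}|h|^2d\omega\le C\,n^{-1/(\sigma+1/2)}\ln^4n .$$
The last step uses (10.1) and $\min(1,t)\le t^{1/(\sigma+1/2)}$. Since $\sigma+1/2<1+\beta$, this is at most $n^{-c}R_n$. Off the event, $\sum_Bb_B^2\le Cn^2$, which contributes negligibly. ∎

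### Proof of Theorem 6.1

Let $\mathcal B^*$ be the family of blocks meeting the box $\{|u|\le\tilde T_0,\ \pi r_j\le\tilde T_j\ (j\in S),\ r_j=0\ (j\notin S)\}$ of the oracle. Since $T_0\ge c\ln n$,
$$\sum_{B\in\mathcal B^*}|B|\le CN_n\le CnR_n,\qquad\sum_{B\notin\mathcal B^*}\|P_Bf\|^2\le Q/\kappa\le CR_n.\tag{10.14}$$
Recall also that $\#\Lambda\le|B|/\ln n$ for every block.

*Step 1: the risk of the oracle.* Given $\mathcal D$, the variance of $\hat h^{I_0,S}(u,r)$ is at most $v_r$. Let $b^2$ be its squared conditional bias, integrated over the support of $\ell$. By Lemma 10.2 and (10.14), $Eb^2=o(R_n)$. By (10.3),
$$E\|\hat f_{\alpha^*}-f\|^2\le\int\ell^2\,Ev_r\,d\omega+\big[(Q/\kappa)^{1/2}+(Eb^2)^{1/2}\big]^2 .$$
Now (10.10) with $q=1-\epsilon$, together with (10.3) and (3.3), proves (6.1).

*Step 2: screening discards little signal.* We show that
$$E\sum_{B\in\mathcal B^*}\|P_Bf\|^2\,1(B\text{ is not kept})=o(R_n).\tag{10.15}$$
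Fix $B$. Put $\theta=P_Bf$ and $\xi=\hat f_B^{I_1}-\theta$, and let $z$ be the direction used in (5.1). Let $A_B$ be the right side of (5.1) plus $|\langle\hat f_B^{I_2}-\theta,z\rangle|$. Let $A_B'=|\langle\xi,\theta\rangle|/\|\theta\|$.

If $B$ is not kept, then $\langle\theta,z\rangle\le A_B$. Therefore
$$\|\theta\|^2=\langle\theta,\theta+\xi\rangle-\langle\theta,\xi\rangle\le A_B(\|\theta\|+\|\xi\|)+A_B'\|\theta\|,$$
which implies
$$\|\theta\|^2\le(A_B+A_B')^2+2A_B\|\xi\|.$$
By (10.13), (10.14) and Lemma 10.2, the sum of $E\|\xi\|^2$ over $\mathcal B^*$ is $O(R_n)$. By Cauchy–Schwarz, it suffices to show that the sum of $E(A_B^2+A_B'^2)$ is $o(R_n)$.

The subsamples $I_1$ and $I_2$ have the same distribution, with $q\ge1/3$, and $z$ does not involve the responses in $I_2$. Hence
$$E(A_B^2+A_B'^2)\le CE\big(t_BV_B+t_B^2K_B^2+\epsilon^{-2}\bar v_B+b_B^2\big)+C\epsilon|B|/n .$$
Since $t_B\le C\ln n$, Lemma 10.2 and (10.14) show that all terms but the first sum to $o(R_n)$. For the first term there are four cases.

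* In case (B), $\sum t_BEV_B\le n^{-1}T_0\ln^Cn$, and $T_0\le n^{-c}N_n$.
* In case (A) with $0\in\mathrm{So}$, $\sum t_BEV_B\le CT_0^{-1/2}R_n\ln n$, and $T_0\ge n^c$.
* In case (A) with $\beta=0$, we have $V_B\le C\bar v_B$ and $t_B\le C\ln\ln n$. The sum is $O(R_n\ln\ln n/\ln n)$.
* In case (A) with $0\in\mathrm{An}$ and $\beta>0$, use $V_B\le C\nu_B$ and Lemma 10.2(i) with $H=\ln n$. The sum is at most
$$n^{-1}\ln^Cn+CR_n\int_{p<1/\ln n}\frac1p .$$
This is $o(R_n)$, because $nR_n\ge n^c$ and $1/p$ is integrable.

This proves (10.15).

*Step 3: selection.* Let $\Delta_B$ be the maximum of $|\langle\hat f_B^{I_3}-P_Bf,z\rangle|$ over the at most $M$ unit vectors $z$ obtained by normalizing $P_B(\hat f_\alpha-\hat f_{\alpha^*})$. By the definition of $\tilde f$,
$$\|\tilde f-f\|^2\le\|\tilde f_{\alpha^*}-f\|^2+2\|\tilde f-\tilde f_{\alpha^*}\|\Big(\sum_{B\text{ kept}}\Delta_B^2\Big)^{1/2}.$$
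Consequently,
$$(1-2\epsilon)\|\tilde f-f\|^2\le(1+2\epsilon)\|\tilde f_{\alpha^*}-f\|^2+\epsilon^{-1}\sum_{B\text{ kept}}\Delta_B^2 .$$
By (10.15), $E\|\tilde f_{\alpha^*}-f\|^2\le E\|\hat f_{\alpha^*}-f\|^2+o(R_n)$. To obtain (6.2), it remains to prove
$$E\sum_{B\text{ kept}}\Delta_B^2=o(\epsilon R_n).\tag{10.16}$$

Condition on $\mathcal D$ and on the responses in $I_0$. This fixes the kept blocks and the directions $z$. By (10.13), and by Bernstein's inequality with $\ln M\le C/\epsilon$, the conditional mean of $\Delta_B^2$ is at most
$$\min\big\{J_B\bar v_B+b_B^2,\ C[b_B^2+\epsilon^{-2}(V_B+K_B^2)]\big\}.\tag{10.17}$$
All quantities here refer to $I_3$ and depend only on $\mathcal D$.

*Step 4: blocks that carry signal.* Let $\mathcal B^+$ consist of the blocks with $\|P_Bf\|^2>\epsilon|B|/(4n)$. By (10.14), $\sum_{\mathcal B^+}|B|\le CnR_n/\epsilon$. For these blocks we use the second bound in (10.17).

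In case (A), Lemma 10.2 with $q=\epsilon$ shows that their total contribution is at most $C\epsilon^{-4}(\ln n)^{-1/2}R_n=o(\epsilon R_n)$.

In case (B), the terms $b_B^2$ and $K_B^2$ are handled by the same lemma. For $V_B$, note that a block in $\mathcal B^+$ outside the first band satisfies $\epsilon J_B/(4n)\le Q/a_0(J_B/2)$. With $\beta_0=\beta-\sigma<\beta$, every block in $\mathcal B^+$ therefore has $J_B\le n^{\beta_0/(1+\beta_0)}\ln^Cn$. So
$$\sum_{\mathcal B^+}EV_B\le n^{-1/(1+\beta_0)}\ln^Cn\le n^{-c}R_n.$$

*Step 5: the other blocks.* Condition on $\mathcal D$ and on the responses in $I_1$. Put $\gamma_l=z^l(Y_l)$, $l\in I_2$, as in (5.1), and let $\hat V=\sum\gamma_l^2$. We may assume $K_B>0$. The inequality $e^{x-x^2}\le1+x$, $|x|\le1/2$, shows that for every $\rho\ge2K_B$,
$$E\exp\Big\{\rho^{-1}\sum(\gamma_l-E\gamma_l)-\rho^{-2}\hat V\Big\}\le1 .$$
Apply Markov's inequality for each $\rho=2^iK_B$, $1\le i\le2+\log_2n$. Then choose the value lying between $\max\{2K_B,(\hat V/t_B)^{1/2}\}$ and twice that number. This gives
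$$P\Big\{\sum(\gamma_l-E\gamma_l)>3(t_B\hat V)^{1/2}+4t_BK_B\Big\}\le Ce^{-t_B}\ln n.\tag{10.18}$$

Call $B\notin\mathcal B^+$ *exceptional* if, for the subsample $I_2$,
$$b_B>\epsilon^{-1}\bar v_B^{1/2}+\tfrac12(\epsilon|B|/n)^{1/2}.$$
We have $\sum E\gamma_l\le\|P_Bf\|+b_B$. So a nonexceptional block outside $\mathcal B^+$ is kept only on the event in (10.18).

Use the first bound in (10.17), together with $e^{-t_B}=|B|^{-k-4}$ and $|B|\ge\ln n$. The $O(\ln^{k+1}n)$ nonexceptional blocks contribute at most
$$\frac C{\epsilon n\ln n}+Cn^{-c}R_n=o(\epsilon R_n).$$

In case (A) there are no exceptional blocks, by Lemma 10.2(ii). In case (B), an exceptional block has $|B|\le4nb_B^2/\epsilon$, where $b_B$ refers to $I_2$. By Lemma 10.2(iii), the quantity $J_B\bar v_B$ for $I_3$ is at most $|B|n^{-1}\ln^3n$ with probability $1-O(n^{-10})$. It is always at most $Cn$. The exceptional blocks therefore contribute $O(n^{-c}R_n\ln^4n)$.

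This proves (10.16) and the theorem. ∎

### Proof of Theorem 8.1

*Lower bound.* In the proof of Theorem 3.1, treat $y$ as one more cosine variable. Replace $\mu_S$ by the measure $f_0^{-1}\,dy\,d\mu$ on $[0,1]^{k+1}$, whose absolutely continuous part has density $p/f_0$. Step 1, with boundary factor $2^{k+1}$, gives a polynomial $\psi(y,x)$ satisfying (10.4) for any $d'<\int s/p$.

Take $G_\omega=\psi\varphi_j(y)\varphi_r(x)$ on the cube and zero elsewhere, and let $f_\zeta=f_0+g_\zeta$. All frequencies used exceed the degree of $\psi$, so $\|G_\omega\|=1$ and $\int G_\omega\,dy=0$.

In Step 3, cut off $\sup|g_\zeta|$ at $\rho_n$. The mean and the Lipschitz constant of this supremum are both $o(\rho_n)$, so the cutoff has the same properties as before. The Fisher information is at most $(1+o(1))n$ times the matrix with entries $\iint G_\omega G_{\omega'}f_0^{-1}\,dy\,d\mu_n$. Step 4 now applies in $k+1$ variables, with $\vartheta=D=1$.

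*Upper bounds.* The modified observations are bounded, and their conditional means are the cosine coefficients in $y$ of $f-f_0$. Their conditional second moments are at most $(1+o(1))s(X_l)$, uniformly as $j,n\to\infty$. This follows from the continuity of $f_0$ and from $\rho_n\to0$. Inverse-density weights then give the upper bound of Theorem 3.1 as before.

Since $s$ lies between two positive constants, the modified form $\mathcal E$ is equivalent to the original one. The centered variables $z^l(Y_l)$ are bounded by $2\sup|z^l|\le K_B$. Their second moments are at most $C\int(z^l)^2dy$, because $f$ and $f_0$ are bounded on the cube. Hence Lemma 10.2 and Steps 2–5 hold for $f-f_0$, with only a change of constants.

For the leading constant in Step 1, (10.8) and (10.9) become
$$\sum_ls(X_l)w_{lr}^2\le v_r\le\sum_ls(X_l)(w_l^*)^2+\epsilon A^2 .$$
With the comparison weights of Lemma 10.1 and $q=1-\epsilon$, this gives
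$$Ev_r\le n^{-1}\Big(\int s\varphi_r^2/p+o(1)\Big)$$
uniformly in $r$. For the fixed design, we use here the uniform continuity of $s$ and the bound $|J|^2\le d\max m/n$ on the lengths of the intervals. Step 1 now yields (6.1) with $\int s/p$ in place of $d_S$. ∎

## References

[1] Akakpo, N. and Lacour, C. (2011). Inhomogeneous and anisotropic conditional density estimation from dependent data. *Electron. J. Statist.* **5** 1618–1653.

[2] Bertin, K., Lacour, C. and Rivoirard, V. (2016). Adaptive pointwise estimation of conditional density function. *Ann. Inst. H. Poincaré Probab. Statist.* **52** 939–980.

[3] Bilodeau, B., Foster, D. J. and Roy, D. M. (2023). Minimax rates for conditional density estimation via empirical entropy. *Ann. Statist.* **51** 762–790.

[4] Chesneau, C. (2007). Regression with random design: a minimax study. *Statist. Probab. Lett.* **77** 40–53.

[5] Efromovich, S. (2007). Conditional density estimation in a regression setting. *Ann. Statist.* **35** 2504–2535.

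[6] Efromovich, S. (2010). Oracle inequality for conditional density estimation and an actuarial example. *Ann. Inst. Statist. Math.* **62** 249–275.

[7] Efromovich, S. (2010). Dimension reduction and adaptation in conditional density estimation. *J. Amer. Statist. Assoc.* **105** 761–774.

[8] Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

[9] Golubev, G. K. (1991). LAN in problems of nonparametric estimation of functions and lower bounds for quadratic risks. *Theory Probab. Appl.* **36** 152–157.

[10] Hirshberg, D. A., Maleki, A. and Zubizarreta, J. R. (2019). Minimax linear estimation of the retargeted mean. arXiv:1901.10296.

[11] Hirshberg, D. A. and Wager, S. (2021). Augmented minimax linear estimation. *Ann. Statist.* **49** 3206–3227.

[12] Li, M., Neykov, M. and Balakrishnan, S. (2022). Minimax optimal conditional density estimation under total variation smoothness. *Electron. J. Statist.* **16** 3937–3972.

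[13] Norets, A. and Stenborg Petterson, M. (2026). Adaptive Bayesian estimation of conditional densities based on orthogonal polynomials. arXiv:2610.39177.

[14] Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. *Problems Inform. Transmission* **16** 120–133.

[15] Rigollet, P. and Tsybakov, A. B. (2007). Linear and convex aggregation of density estimators. *Math. Methods Statist.* **16** 260–280.

[16] Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* **8** 1–230.
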